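\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\MI}{\mathrm{I}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Zero-full law for arbitrary digit sets]{Zero-full law in arbitrary missing digit sets for bases with the same prime divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
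Let $b$ and $t$ be multiplicatively independent integers with the same prime divisors. We study the points of a base $b$ missing digit set that are $\psi$-approximable by rationals with denominators $t^n$. Li, Li and Wu gave two different series, one for zero and one for full Hausdorff measure. We prove a zero-full law with a single series and no condition on the digits. For each $b$ and infinitely many $t$ it holds for all $\psi$ and all Hausdorff measures $\cH^s$. For any $t$ it holds for all $\psi$ when $s$ is outside an intermediate interval, and for all $s$ when $\psi$ decays faster than an explicit rate. We also compute the Hausdorff dimension in two ranges. In particular, the product formula conjectured by Li, Li and Wu fails for every such pair $b,t$ and every digit set.
\end{abstract}
\maketitle

\section{Introduction}

Mahler \cite{Mahler} raised the problem of approximating points of the Cantor set by rationals. We consider denominators that are powers of a fixed integer. Let $b\ge3$ and $D\subseteq\{0,\dots,b-1\}$ with $2\le\#D<b$. The \emph{missing digit set} $C=C(b,D)$ consists of the sums $\sum_{i\ge1}d_ib^{-i}$ with all $d_i\in D$, and has dimension $\gamma=\log\#D/\log b$. For an integer $t\ge2$ and $\psi:\N\to[0,\infty)$, put
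\[
W_t(\psi)=\{x\in[0,1]:|x-a/t^n|<\psi(n)\text{ for infinitely many }(a,n)\in\Z\times\N\}
\]
and
\[
\lambda_\psi=\liminf_{n\to\infty}\frac{-\log\psi(n)}{n\log t}.
\]
Since $\psi$ may vanish, this includes approximation along a subsequence of the powers of $t$.

Levesley, Salp and Velani \cite{LSV} proved a zero-full law for the middle-third Cantor set and $t=3$. Li, Li and Wu \cite{LLW} treated all $b$ and $t$ with the same prime divisors. For a prime $p\mid b$ let $\rho_p=v_p(t)/v_p(b)$, and let $\alpha_1$ and $\alpha_2$ be the least and the greatest of the $\rho_p$. For the measures $\cH^s$, the simplest form of their main theorem is the following.

\begin{thm}[{\cite[Theorem 1.6]{LLW}}]\label{thm:LLW}
Suppose that $b$ and $t$ have the same prime divisors and that $D$ contains $0$ or $b-1$. Then
\[
\cH^s(W_t(\psi)\cap C)=\begin{cases}0,&\text{if }\sum_n\psi(n)^sb^{\alpha_2\gamma n}<\infty,\\
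\cH^s(C),&\text{if }\sum_n\psi(n)^sb^{\alpha_1\gamma n}=\infty.\end{cases}
\]
\end{thm}

The two series agree when $b$ and $t$ are multiplicatively dependent. \emph{From now on, $b$ and $t$ are multiplicatively independent and have the same prime divisors.} Put
\[
\theta_i=\frac{\alpha_i\log b}{\log t},\qquad b_*=\prod_{\rho_p=\alpha_1}p^{v_p(b)},\qquad b^*=\prod_{\rho_p<\alpha_2}p^{v_p(b)},
\]
so that $\theta_1<1<\theta_2$. For $\lambda_\psi\ge1$, Theorem \ref{thm:LLW} places the dimension of $W_t(\psi)\cap C$ between $\theta_1\gamma/\lambda_\psi$ and $\theta_2\gamma/\lambda_\psi$. The value $\gamma/\lambda_\psi$ was predicted in \cite[Conjecture 6.3]{LLW}.

Li, Velani and Wang \cite{LVW} showed that $\gamma/\lambda_\psi$ is always an upper bound. They also closed the gap in Theorem \ref{thm:LLW} under two assumptions: $\psi(n)\le b^{-\lceil\alpha_2n\rceil-1}$, which forces $\lambda_\psi\ge\theta_2$, and no digit of $D$ other than $0$ and $b-1$ is congruent to $0$ or $-1$ modulo $b_*$. The dimension is then $\theta_1\gamma/\lambda_\psi$, which disproves the conjecture. They left open the other digit sets, and whether the digits $0$ and $b-1$ matter for larger $\psi$. For coprime bases, Chow and Yu \cite{CY} have proved Velani's zero-one law, which concerns $s=\gamma$, when $b$ is prime and $t^n\psi(n)$ is non-increasing.

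We use the series with terms
\[
S_n(s)=\sum_{a\in\Z}\bigl(\psi(n)-\dist(a/t^n,C)\bigr)_+^s,
\]
where $x_+=\max\{x,0\}$. For $t=b$ and $\psi(n)<b^{-n}/2$, this is comparable with the series in \cite[Theorem 1.3]{LLW}.

\begin{thm}\label{thm:main}
There are constants $\theta_0=\theta_0(b)<1$ and $\Lambda=\Lambda(b,t)>1$ with the following property. For every digit set $D$, every $\psi:\N\to[0,\infty)$ and $0<s\le\gamma$,
\begin{equation}\label{eq:law}
\cH^s(W_t(\psi)\cap C)=\begin{cases}0,&\text{if }\sum_nS_n(s)<\infty,\\
\cH^s(C),&\text{if }\sum_nS_n(s)=\infty,\end{cases}
\end{equation}
provided that at least one of the following holds:
\begin{enumerate}
\item[(i)] $\theta_1>\theta_0$;
\item[(ii)] $s\le\theta_1\gamma$ or $s>\gamma/\Lambda$;
\item[(iii)] $\lambda_\psi>\lambda_0:=(1+\theta_1)^2/(4\theta_1)$;
\item[(iv)] $\#D>(b^*)^2$, $\gamma\ge1-\theta_1$ and $\lambda_0<\theta_2$.
\end{enumerate}
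\end{thm}

Cases (i) and (iv) put no restriction on $s$ or $\psi$. When $\psi$ is not too small, the series can be evaluated.

\begin{thm}\label{thm:explicit}
The constant $\Lambda$ can be chosen so that the following holds for every $D$. If each non-zero value $\psi(n)$ lies in $[t^{-\Lambda n},t^{-n}]$, then \eqref{eq:law} holds for all $0<s\le\gamma$, and
\begin{equation}\label{eq:Sn}
S_n(s)\asymp t^n\psi(n)^{1-\gamma+s}\quad\text{for all large }n.
\end{equation}
If $\gamma\ge1-\theta_1$, this is true with $\Lambda=1+\kappa(1-\theta_1)$, where $\kappa>0$ depends only on $b$. If in addition $\#D>(b^*)^2$, it is true with any $\Lambda<\theta_2$.
\end{thm}

For the dimension, put $B_u=\prod_{\rho_p\le u}p^{v_p(b)}$ and
\[
\Phi(\tau)=\int_0^\tau\Bigl(\log\frac{\#D}{B_u}\Bigr)_+du+\int_\tau^\infty\log\frac b{B_u}\,du .
\]

\begin{thm}\label{thm:dim}
Let $1\le\lambda_\psi<\infty$ and $\tau=\lambda_\psi\log t/\log b$. For every $D$,
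\begin{equation}\label{eq:upper}
\dim_{\rm H}W_t(\psi)\cap C\le\frac{\Phi(\tau)}{\tau\log b}.
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] If $\lambda_\psi<\Lambda$, with $\Lambda$ as in Theorem \ref{thm:explicit}, the dimension is $\gamma+1/\lambda_\psi-1$.
\item[(b)] If $\lambda_\psi\ge\theta_2$, $\#D\le b_*$ and $D$ contains $0$ or $b-1$, the dimension is $\theta_1\gamma/\lambda_\psi$, and \eqref{eq:law} holds for all $0<s\le\gamma$.
\end{enumerate}
\end{thm}

\begin{remarks}
(i) Given $b$ and $t$, case (i) of Theorem \ref{thm:main} applies to the pair $b,\,tb^k$ for all large $k$. Case (iv) applies to $b=10$, $t=50$ and every $D$ with $\#D\ge5$. For the example $b=6$, $t=12$ of \cite{LVW} we have $\lambda_0<1.03$, whereas $\theta_2>1.44$.

(ii) Since $\gamma+1/\lambda-1<\gamma/\lambda$ for $\lambda>1$, the formula of \cite[Conjecture 6.3]{LLW} fails for every independent pair and every $D$. The series in \eqref{eq:Sn} is the one that \cite[Conjecture 6.4]{LLW} predicts for bases with \emph{different} prime divisors; compare also Bugeaud and Durand \cite{BD}. In this range the digits $0$ and $b-1$ play no role.

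(iii) The bound $\theta_2$ in Theorem \ref{thm:explicit} cannot be increased. If $0,b-1\notin D$, then $\dist(a/t^n,C)\gg b^{-\alpha_2n}$, so $S_n(s)=0$ for large $n$ when $\lambda_\psi>\theta_2$.

(iv) We do not prove \eqref{eq:law} for all parameters. Proposition \ref{prop:all} gives a zero-full law with no restriction, but with a less explicit series. Unlike \cite{LLW}, we treat only the dimension functions $r^s$. The proof gives no numerical value for $\theta_0$ or $\kappa$.
\end{remarks}

Section \ref{sec:pre} fixes notation and tools. Section \ref{sec:res} counts integers with restricted digits in a residue class, and Section \ref{sec:four} bounds sums of Fourier coefficients. Theorems \ref{thm:main} and \ref{thm:explicit} are proved in Section \ref{sec:proof}. Section \ref{sec:further} treats the dimension and the remaining parameters.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
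We write $\|x\|$ for the distance from $x$ to $\Z$. Fix primes $p_1,p_2$ with $\rho_{p_i}=\alpha_i$, and put
\begin{gather*}
P=p_2^{v_{p_2}(b)},\qquad Q=b/b^*,\\
k_n=\lfloor\alpha_1n\rfloor,\qquad m_n=\lfloor\alpha_2n\rfloor-k_n,\qquad q_n=t^n/b^{k_n}.
\end{gather*}
Then $q_n$ is an integer, $q_n\asymp t^{(1-\theta_1)n}$, and
\begin{equation}\label{eq:qn}
P^{m_n}\mid Q^{m_n}\mid q_n\mid b^{m_n+1},\qquad v_{p_1}(q_n)<v_{p_1}(b).
\end{equation}
Shannon entropy and mutual information are denoted by $\Ent$ and $\MI$. If $X$ takes values in a finite set on which $w>0$, Jensen's inequality gives
\begin{equation}\label{eq:gibbs}
\Ent(X)+\E\log w(X)\le\log\sum_xw(x).
\end{equation}

\subsection{Cylinders and Hausdorff content}
Let $\Sigma=D^\N$, and let $\pi:\Sigma\to C$ be the coding map. A cylinder $I$ of depth $k$ has size $|I|=b^{-k}$. We write $\mu$ both for the uniform Bernoulli measure, so that $\mu(I)=|I|^\gamma$, and for its image on $C$. The latter is $\gamma$-Ahlfors regular and proportional to $\cH^\gamma|_C$. The open sets
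\[
E_n=\{\omega\in\Sigma:\|t^n\pi\omega\|<t^n\psi(n)\},\qquad U_N=\bigcup_{n\ge N}E_n
\]
satisfy $\bigcap_NU_N=\pi^{-1}W_t(\psi)$. Since $b^{k_n}\mid t^n$, membership of $E_n$ does not depend on the first $k_n$ digits.

For $A\subseteq\Sigma$, let $\cM^s(A)$ be the infimum of $\sum|J|^s$ over covers of $A$ by cylinders $J$. The next lemma is a form of Falconer's large intersection argument \cite{Falconer}.

\begin{lem}\label{lem:content}
Let $0<s<\gamma$ and $c>0$. If $\cM^s(U_N\cap I)\ge c|I|^s$ for all $N$ and all cylinders $I$, then $\cH^s(W_t(\psi)\cap C)=\infty$.
\end{lem}

\begin{proof}
Let $c$ be the best such constant. A cover of $U_N\cap I$ either has a member containing $I$, or splits into covers within the $\#D$ children of $I$. Hence $c\ge\min\{1,cb^{\gamma-s}\}$, and so $c=1$.

Let $A=\bigcap U_N$. We claim that $\cM^s(A\cap I_0)\ge|I_0|^s$ for every cylinder $I_0$. Let $\mathcal J$ be a family of cylinders with $\sum_{\mathcal J}|J|^s<|I_0|^s$, and let $\sigma(I)$ be the sum of $|J|^s$ over its members inside $I$. Call $I$ \emph{free} if $\sigma(I)<|I|^s$ and no member of $\mathcal J$ contains $I$. Thus $I_0$ is free.

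Given a free $I$, partition $I\cap U_N$ into cylinders $I'$ of depth at least $N$, and suppose that none is free. Cover each $I'$ by a member of $\mathcal J$ containing it, if there is one; such a member lies in $I$. Cover each remaining $I'$ by itself, at cost $|I'|^s\le\sigma(I')$. The total cost is at most $\sigma(I)<|I|^s$, contrary to $c=1$. So there are nested free cylinders $I_N\subseteq U_N\cap I_0$ shrinking to a point of $A$. This point is not covered by $\mathcal J$, which proves the claim.

It follows that any cover of $A$ by cylinders of depth at least $k$ costs at least $b^{(\gamma-s)k}$. The preimage of an interval of length $r$ is covered by three cylinders of size at most $br$, so the lemma follows.
\end{proof}

\subsection{Two quoted results}
The first is a special case of a consequence of the Subspace Theorem.

\begin{thm}[Evertse {\cite[Theorem 2]{Evertse}}]\label{thm:ev}
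Let $r\ge1$ and $\eps>0$, and let $v$ be $\infty$ or a prime divisor of $b$. For $1\le i\le r$ let $x_i=a_iu_i$, where $a_i\in\Z$ and $u_i$ is a positive integer dividing a power of $b$. If no non-empty subsum of $x_1+\dots+x_r$ vanishes, then
\[
|a_1\cdots a_r|\,|x_1+\dots+x_r|_v\gg_{b,r,\eps}\max_i|x_i|_v\cdot\bigl(\max_i|x_i|\bigr)^{-\eps}.
\]
\end{thm}

The second is Selberg's construction \cite[Chapter 1]{Montgomery}. For $0<\delta<1/2$ and $H\in\N$, the indicator of $\{\|x\|<\delta\}$ has a trigonometric majorant and minorant of degree at most $H$. Their means are $2\delta\pm1/(H+1)$, and their coefficients have modulus at most $2\delta+1/(H+1)$. So for every probability measure $\nu$ on $\R$,
\begin{equation}\label{eq:selberg}
\bigl|\nu\{x:\|t^nx\|<\delta\}-2\delta\bigr|\le\frac1H+\Bigl(4\delta+\frac2H\Bigr)\sum_{h=1}^H|\widehat\nu(ht^n)|.
\end{equation}

\section{Restricted digits in a residue class}\label{sec:res}

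The result of this section is a non-archimedean counterpart of Shmerkin's bound on Frostman exponents of self-similar measures \cite{Shmerkin}. Its proof uses Hochman's idea \cite{Hochman} of exploiting, scale by scale, a convolution that does not increase entropy. As in Wu's work on slices \cite{Wu}, we first pass to an ergodic system. In this section $b\ge2$ is any integer.

\begin{prop}\label{prop:res}
Let $B\mid b$ with $\gcd(B,b/B)=1$, and let $z:\{0,\dots,b-1\}\to[0,1]$. Put
\[
Z_n=\max_{c\in\Z}\ \sum_{\substack{0\le x_0,\dots,x_{n-1}<b\\ \sum x_ib^i\equiv c\ (\mathrm{mod}\ B^n)}}\ \prod_iz(x_i).
\]
Then $Z_n\le e^{o(n)}\max\bigl\{1,B^{-1}\sum_dz(d)\bigr\}^n$.
\end{prop}

\begin{proof}
We use induction on the number of prime divisors of $B$, for all $b$ at once. The case $B=1$ is trivial, so let $B>1$. Once the lowest $k$ digits of a solution are fixed, the number formed by the next $m$ digits is determined modulo $B^m$. So $Z_n$ is submultiplicative and $\Pi=\lim n^{-1}\log Z_n$ exists. We assume that $\Pi>0$, and must show that $\Pi\le\log\sum_dz(d)-\log B$. Digits with $z(d)=0$ are discarded.

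\emph{Step 1: a stationary process.} For a digit sequence $(X_i)$ put
\[
Y_k=\sum_{i\ge0}X_{k+i}b^i\in\prod_{p\mid B}\Z_p,\qquad Y=Y_0,
\]
and write $[y]_m$ for $y$ modulo $B^m$. Note that $[Y_k]_m$ depends only on $X_{[k,k+m)}$.

Choose $(X_0,\dots,X_{n-1})$ from a class attaining $Z_n$, with probability proportional to $\prod z(X_i)$. For $m\le k\le n-m$, the residue $[Y_k]_m$ is a function of $X_{[0,k)}$. Therefore
\[
\sum_{k=m}^{n-m}\Bigl(\Ent\bigl(X_k\mid X_{[k-m,k)},[Y_k]_m\bigr)+\E\log z(X_k)\Bigr)\ge\log Z_n-O(m).
\]
Average the shifts of this law and take a weak limit as $n\to\infty$. Conditional entropy is concave and continuous in the joint law. Letting $m\to\infty$, we see that the limiting stationary process $(X_i)_{i\in\Z}$, with past $\cP=\sigma(X_i:i<0)$, satisfies
\[
\Ent(X_0\mid\cP,Y)+\E\log z(X_0)\ge\Pi.
\]
The ergodic component is almost surely determined by $\cP$, so the left side is the average of its values on the components. Hence we may assume that the process is ergodic.

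Let $h$ be its entropy rate, and put $h_0=\Pi-\E\log z(X_0)>0$ and $\sigma=h-h_0$. By \eqref{eq:gibbs},
\[
\Pi=h+\E\log z(X_0)-\sigma\le\log\sum_dz(d)-\sigma.
\]
So it suffices to prove that $\sigma\ge\log B$.

\emph{Step 2: entropy estimates.} Apply \eqref{eq:gibbs} in each residue class. For any law of $X_{[0,m)}$ this gives
\begin{equation}\label{eq:fibre}
\Ent\bigl(X_{[0,m)}\mid[Y]_m\bigr)+\sum_{i<m}\E\log z(X_i)\le\log Z_m.
\end{equation}
Let $V=\sum_{0\le i<\ell}X_ib^i$. The chain rule and \eqref{eq:fibre} give
\begin{equation}\label{eq:V}
\ell h_0\le\Ent(V\mid Y)\le\Ent(V\mid[Y]_\ell)\le\ell h_0+o(\ell),
\end{equation}
and hence
\begin{equation}\label{eq:ent}
\Ent([Y]_\ell)=\sigma\ell+o(\ell),\qquad\MI(Y;V\mid[Y]_\ell)=o(\ell).
\end{equation}

Let $\Ent_\cP$ denote the entropy of the conditional law given $\cP$, a random variable. For a prime $p\mid B$ put $A_p=B/p^{v_p(B)}$. We claim that
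\begin{equation}\label{eq:cond}
\begin{aligned}
\E\bigl(\sigma m-\Ent_\cP([Y]_m)\bigr)_+&=o(m),\\
\E\bigl(m\min\{h,\log A_p\}-\Ent_\cP(Y\bmod A_p^m)\bigr)_+&=o(m).
\end{aligned}
\end{equation}
By the ergodic theorem, $m^{-1}\Ent_\cP(X_{[0,m)})\to h$ and $m^{-1}\sum_{i<m}\log z(X_i)\to\E\log z(X_0)$ in $L^1$. So the first line follows from \eqref{eq:fibre}, applied to the conditional law.

For the second line, let $\eps>0$. For large $L$ there is a set of at most $e^{(h+\eps)L}$ words of length $L$ with probability at least $1-\eps$. Give these words weight $1$ and all others weight $b^{-L}$, so that the total weight is at most $e^{(h+2\eps)L}$. Apply \eqref{eq:fibre} and the induction hypothesis with these weights, base $b^L$ and modulus $A_p^L$. For $L\mid m$ we get
\[
\Ent_\cP(Y\bmod A_p^m)\ge\Ent_\cP(X_{[0,m)})-m(h+2\eps-\log A_p)_+-o(m)-e_m,
\]
where $e_m\ge0$ and $\E e_m\le\eps m\log b$. The left side is monotone in $m$ and $\eps$ is arbitrary, so the claim follows.

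\emph{Step 3: local limits.} Fix $m$ and an integer $R\ge2$ with $B^R\ge b$. Choose $j$ uniformly from $[\ell,R\ell)$, and condition on $[Y]_j$ and $[V]_j$. Each of $[Y]_{j+m}$ and $[V]_{j+m}$ then lies in a coset of $B^j\Z/B^{j+m}\Z\cong\Z/B^m\Z$. So their conditional law is a random probability measure $\nu$ on $(\Z/B^m\Z)^2$. Let $\nu_1,\nu_2$ be its marginals and $\nu_3$ the law of the difference of the coordinates. As $\ell\to\infty$, we have four facts.
\begin{enumerate}
\item The expected mutual information of the two coordinates tends to $0$. Indeed, it is at most the average over $j$ of $\MI([Y]_{j+m};V\mid[Y]_j)$. By the chain rule this average is at most $m\,\MI(Y;V\mid[Y]_\ell)/\ell$, and \eqref{eq:ent} applies.
\item $\E\Ent(\nu_1)\to\sigma m$. By the same estimate, the conditioning on $[V]_j$ may be dropped. The sum of $\Ent([Y]_{j+m})-\Ent([Y]_j)$ then telescopes.
\item $\limsup\E\Ent(\nu_3)\le\sigma m$. To see this, condition only on $[Y-V]_j$ and telescope again. Since $Y-V=b^\ell Y_\ell$, we have $\Ent([Y-V]_j)=\Ent([Y]_{j-\ell})$.
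\item $\E\Ent(\nu_2\bmod B)\ge h_0/R$. Indeed, $[V]_{R\ell}$ determines $V$ and $[V]_\ell=[Y]_\ell$. So $\sum_j\Ent([V]_{j+1}\mid[V]_j,Y)=\Ent(V\mid Y)\ge\ell h_0$ by \eqref{eq:V}.
\end{enumerate}
Moreover, $[Y]_j$ and $[V]_j$ are functions of $(X_i)_{i<j}$, and $Y=\sum_{0\le i<j}X_ib^i+b^jY_j$. By stationarity, concavity of entropy and Jensen's inequality, \eqref{eq:cond} therefore holds with $\Ent(\nu_1)$ and $\Ent(\nu_1\bmod A_p^m)$ in place of the two entropies, uniformly in $\ell$.

Now replace $\nu$ by a subsequential limit in distribution as $\ell\to\infty$. By (1), $\nu=\nu_1\times\nu_2$ almost surely, so $\Ent(\nu_3)\ge\Ent(\nu_1)$. By (2) and (3), equality holds almost surely. Entropy is strictly concave, so $\nu_1$ is invariant under all differences of points in the support of $\nu_2$.

By (4), with probability at least $h_0/(R\log B)$ one such difference is not divisible by $B$. For some $p\mid B$, the group that it generates then contains a subgroup of index at most $B$ in the $p$-part of $\Z/B^m\Z$. On this event,
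\[
\Ent(\nu_1)\ge\Ent(\nu_1\bmod A_p^m)+m\log(B/A_p)-\log B.
\]
Let $m\to\infty$. By (2) and \eqref{eq:cond}, $\Ent(\nu_1)/m\to\sigma$ in probability. With the second line of \eqref{eq:cond}, this gives
\[
\sigma\ge\min\{h,\log A_p\}+\log(B/A_p)
\]
for some $p$. Since $\sigma<h$, the minimum is $\log A_p$. Thus $\sigma\ge\log B$.
\end{proof}

\section{Fourier coefficients at multiples of $t^n$}\label{sec:four}

\begin{prop}\label{prop:fourier}
The estimate
\begin{equation}\label{eq:fourier}
\sum_{1\le h\le H_n}|\widehat\mu(ht^n)|\ll_An^{-A}\quad\text{for every }A>0
\end{equation}
holds in each of the following cases:
\begin{enumerate}
\item[(a)] $H_n=q_n^{2\kappa}$, for a suitable $\kappa=\kappa(b)>0$;
\item[(b)] $\#D>(b^*)^2$ and $H_n=t^{(\Lambda-1)n}$, where $1<\Lambda<\theta_2$.
\end{enumerate}
\end{prop}

We bound Fourier coefficients through digit changes, as in \cite{ACY,CY}. The difficulty here is that the sum has exponentially many terms. Part (b) concerns, in effect, the regularity of a non-archimedean self-similar measure; for real Bernoulli convolutions with rational parameter see \cite{RBC}, which is not used here.

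Let $g=\gcd(D-D)$ and $\phi(x)=(\#D)^{-1}\bigl|\sum_{d\in D}e^{2\pi i(d-\min D)x/g}\bigr|$. The function $\phi$ equals $1$ only at the integers, where it has a non-degenerate maximum. So for some $c_0=c_0(b)\in(0,1]$,
\begin{equation}\label{eq:product}
|\widehat\mu(x)|=\prod_{j\ge1}\phi(gx/b^j),\qquad\phi(x)\le e^{-c_0\|x\|^2}.
\end{equation}
In particular, $|\widehat\mu(ht^n)|=|\widehat\mu(hq_n)|$.

For an integer $\xi=\sum_{i\ge0}\xi_ib^i\ge0$ with digits $\xi_i$, put $\xi_{-1}=0$ and
\[
\Delta(\xi)=\{i\ge0:\xi_i\ne\xi_{i-1}\},\qquad K(\xi)=\sum_{j\ge1}\|\xi/b^j\|^{1/2}.
\]
If $i\in\Delta(\xi)$, then $\|\xi/b^{i+1}\|\ge b^{-2}$. Also, the numbers $x_j=\|\xi/b^j\|$ satisfy $x_{j-1}=bx_j$ when $x_j\le1/(2b)$, so $x_j^{1/2}\le(x_{j-1}/b)^{1/2}+(2b)^{3/2}x_j^2$ for all $j\ge1$. Therefore, for some $c_1=c_1(b)\in(0,1]$,
\begin{equation}\label{eq:K}
\#\Delta(\xi)\le bK(\xi),\qquad\sum_{j\ge1}\|\xi/b^j\|^2\ge c_1K(\xi).
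\end{equation}

\subsection{Multiples of $P^m$ with few digit changes}

\begin{lem}\label{lem:tree}
\begin{enumerate}
\item[(a)] If $\xi\ge1$, $b^i\nmid\xi$ and $P^{i+J}\mid\xi$, then $K(\xi)/\log J\to\infty$ as $J\to\infty$, uniformly in $\xi$ and $i$.
\item[(b)] There is $c_2=c_2(b)$, and for each $\eps>0$ there is $L=L(b,\eps)$, with the following property. Let $m\ge2$, and let $\Omega$ be a set of multiples of $P^m$ in $[0,b^m)$ on which $K\le K_0$. Put $R=\eps K_0+c_2\log m$. Then $\Omega$ splits into at most $4^R$ classes, and for each class there is a set $T$ with $\#T\le LR$ such that the lowest digit position at which any two members differ lies in $T$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix an integer $M$ with $2^M>b^4$. Let $k>2M$ and $L\ge k$ be powers of $2$, to be chosen. Consider dyadic intervals $I=[a,a+G)$ of positions, where $G\ge L$ is a power of $2$ and $G\mid a$. Call $I$ \emph{rich} for $\xi$ if $\Delta(\xi)$ meets more than $k/2$ of the dyadic intervals of length $G/k$ in $[a,a+MG)$.

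We first count the rich intervals. Let $N_G$ be the number of dyadic intervals of length $G$ that meet $\Delta(\xi)$. If $I$ is rich, one of the $M$ dyadic intervals of length $G$ in $[a,a+MG)$ has more than $k/(2M)$ subintervals of length $G/k$ that meet $\Delta(\xi)$. So at most $M(N_{G/k}-N_G)/(k/(2M)-1)$ intervals of length $G$ are rich. The sum of $N_{G/k}-N_G$ over $G$ telescopes and is at most $\#\Delta(\xi)\log_2k$. By \eqref{eq:K}, we can fix $k$ so that every $\xi$ has at most $\eps K(\xi)$ rich intervals in all.

Next we claim the following, for large $L$. \emph{If the lowest position at which $\xi$ and $\xi'$ differ lies in $I$, and $P^{a+MG}\mid\xi-\xi'$, then $I$ is rich for $\xi$ or for $\xi'$.}

Suppose not. Use the identity $(b-1)\xi=\sum_i(\xi_{i-1}-\xi_i)b^i$, and group the terms by intervals of length $G/k$. This gives
\[
(b-1)(\xi-\xi')/b^a\equiv\zeta:=\sum_{i=1}^ra_ib^{e_i}\pmod{b^{MG}},
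\]
with $r\le k$, $e_i\ge0$, $|a_i|\le2b^{G/k}$ and $|a_ib^{e_i}|\le2b^{MG}$. Here $P^{MG}\mid\zeta$ and $b^G\nmid\zeta$. Delete vanishing subsums. Some remaining term has $e_i<G$, so its $p_2$-adic absolute value is at least $b^{-2G}/2$. Theorem \ref{thm:ev}, with $v=p_2$ and exponent $1/M$, gives $b^G2^{-MG}\gg_{b,k}b^{-3G}$. This is false for large $G$, which proves the claim.

For (a), take $\xi'=0$. Every dyadic interval that contains the lowest non-zero position of $\xi$ and has length between $L$ and $J/M$ is rich for $\xi$. So $\eps K(\xi)\ge\log_2(J/(ML))$, and $\eps$ is arbitrary.

For (b), take as root the smallest dyadic interval $[0,G_1)$ with $G_1\ge\max\{m,L\}$. Given $\xi$, mark those dyadic subintervals with $G\ge L$ and $a<m$ that are rich for $\xi$ or satisfy $a+MG>m$. The root is marked. The last condition holds for at most $M$ of these intervals of each length, so at most $R$ intervals are marked if $c_2=5M$.

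Let $\mathcal T(\xi)$ consist of the marked intervals all of whose ancestors up to the root are marked. It is a rooted subtree of the binary tree with at most $R$ vertices, so there are at most $4^R$ possibilities for it. Classify $\xi$ by $\mathcal T(\xi)$, and let $T$ be the union of the intervals of length $L$ in that tree.

Suppose that two members of a class first differ at position $i$. Then $i<m$, and by the claim each interval containing $i$ is marked for at least one of the two. Descending from the root, we find that all these intervals belong to their common tree. Hence $i\in T$.
\end{proof}

\subsection{From a small exponential bound to decay}
The idea of the next lemma is that sums of randomly shifted sparse multiples of $q_n$ are again multiples of $q_n$, and Lemma \ref{lem:tree} shows that these sums seldom coincide.

\begin{lem}\label{lem:upgrade}
Let $\varphi:\R/\Z\to[0,\infty)$ be Lipschitz with $\varphi(0)=0$, and put $F(\xi)=\sum_{j\ge1}\varphi(\xi/b^j)$. For $0<\eps\le1$ there is $\eta=\eta(b,\varphi,\eps)>0$ with the following property. Let $H=H(n)\ge1$, let $J=J(n)\asymp n$ be an integer, and put $H'=Jb^JH$. If
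\[
H'q_n<b^{m_n}\quad\text{and}\quad\sum_{1\le h\le H'}e^{-F(hq_n)}\le e^{\eta J}
\]
for all large $n$, then
\[
\sum_{1\le h\le H}e^{-F(hq_n)-\eps K(hq_n)}\ll_An^{-A}\quad\text{for every }A>0.
\]
\end{lem}

\begin{proof}
Let $L=L(b,\eps/8)$, $c_3=L^2\log b+\Lip\varphi$, $\delta=\eps/(8c_3)$ and $\eta=\eps\delta/16$. The terms with $K(hq_n)>\lfloor\delta J\rfloor$ contribute at most $e^{\eta J-\eps\lfloor\delta J\rfloor}$, which is exponentially small in $n$.

For an integer $K_0\le\delta J$, let $\Omega$ be the set of $hq_n$ with $1\le h\le H$ and $K_0-1<K(hq_n)\le K_0$. These are positive multiples of $P^{m_n}$ below $b^{m_n-J}$. By Lemma \ref{lem:tree}(a), $K_0/\log n\to\infty$ uniformly over the non-empty sets $\Omega$. So for large $n$, Lemma \ref{lem:tree}(b) splits $\Omega$ into at most $e^{\eps K_0/4}$ classes, each with $\#T\le LK_0$.

Fix a class, and let $Z$ be the sum of $e^{-F}$ over it. We shall show that $\log Z\le\eps K_0/4$. Then $\Omega$ contributes at most $e^{1-\eps K_0/2}$, and summing over $K_0$ proves the lemma.

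Let $r=\lfloor\delta J/K_0\rfloor$, so that $\delta J/(2K_0)\le r\le J$. Choose $\xi^{(1)},\dots,\xi^{(r)}$ from the class with law $e^{-F}/Z$, and integers $j_1,\dots,j_r$ uniformly from $[0,J)$, all independently. Then
\[
\Xi=\sum_{l=1}^rb^{j_l}\xi^{(l)}
\]
is a positive multiple of $q_n$, and $\Xi\le H'q_n$.

Fix the shifts $j_l$. Call $(l,i)$ an \emph{overlap} if $i\in(T+j_l)\cap(T+j_{l'})$ for some $l'\ne l$. We claim that the tuple $(\xi^{(l)})$ is determined by $\Xi$ together with the $i$-th digit of $b^{j_l}\xi^{(l)}$ for each overlap $(l,i)$. Indeed, take two different tuples with the same sum, and let $i$ be the lowest position at which a pair of corresponding summands differs. Since the sums agree, at least two pairs differ at $i$. Each index $l$ involved has $i\in T+j_l$, so the tuples differ at an overlap.

The expected number of overlaps is at most $r^2(\#T)^2/J$. Hence
\[
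\Ent(\Xi)\ge\Ent(\Xi\mid j_1,\dots,j_r)\ge r\Ent(\xi^{(1)})-r^2L^2K_0^2(\log b)/J.
\]
For real $x_1,\dots,x_r$, comparison with the term of largest $\|x_l\|$ gives
\[
\varphi\Bigl(\sum_lx_l\Bigr)\le\sum_l\varphi(x_l)+\Lip\varphi\sum_{l\ne l'}\|x_l\|^{1/2}\|x_{l'}\|^{1/2}.
\]
Take $x_l=b^{j_l-i}\xi^{(l)}$ and sum over $i\ge1$. For each $i$, the average of $\|x_{l'}\|^{1/2}$ over $j_{l'}$ is at most $K_0/J$. So
\[
\E F(\Xi)\le r\,\E F(\xi^{(1)})+r^2K_0^2\Lip\varphi/J.
\]
Now $\Ent(\xi^{(1)})-\E F(\xi^{(1)})=\log Z$, while $\Ent(\Xi)-\E F(\Xi)\le\eta J$ by \eqref{eq:gibbs}. Therefore
\[
\log Z\le\eta J/r+c_3rK_0^2/J\le(2\eta/\delta+c_3\delta)K_0=\eps K_0/4.\qedhere
\]
\end{proof}

For short sums, the required exponential bound comes from the next lemma.

\begin{lem}\label{lem:window}
For $0<\eps\le1/2$ there is $\beta_0=\beta_0(b,\eps)>0$ with the following property. Fix $0<\beta\le\beta_0$ and put $H=q_n^\beta$. For all large $n$ and all $i\ge0$ with $b^i\le q_n^{1-\eps}$,
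\[
\sum_{1\le h\le H}\exp\Bigl(-\eps\sum_{j>i}\|hq_n/b^j\|^2\Bigr)\le H^\eps.
\]
\end{lem}

\begin{proof}
Write $q=q_n$. Let $1\le h\le H$ and $q^{1/2}\le b^j\le q$. If $b^j\mid hq$, then $h\ge2^{j-1}$ by \eqref{eq:qn}, which is impossible for small $\beta_0$. Let $a$ be the integer nearest to $hq/b^j$, so that $1\le a\le2hq/b^j$. Theorem \ref{thm:ev} with $v=\infty$ gives $ha|hq-ab^j|\gg(hq)^{1-\beta/4}$. Hence $\|hq/b^j\|\gg H^{-3/2}$.

Put $\ell=\lceil2\log_bH\rceil$, and apply this bound to differences. For large $n$, it shows that the digits of $hq$ in the positions $[j-\ell,j)$ determine $h$.

There are $r=\lfloor\eps/(3\beta)\rfloor$ disjoint such windows between $(1-\eps)\log_bq$ and $\log_bq$. For each $h$, select a window in which $hq$ has the fewest changes between adjacent digits, say $k$ changes. Then $\sum_{j>i}\|hq/b^j\|^2\ge rkb^{-4}$. Summing over the window and the word that it contains, we obtain the bound
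\[
rb\bigl(1+be^{-\eps r/b^4}\bigr)^\ell.
\]
This is at most $H^\eps$ if $\beta_0$ is small and $n$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fourier}]
In each case we choose $\varphi$ and $\eps$ so that
\[
|\widehat\mu(ht^n)|\le e^{-F(ghq_n)-\eps K(ghq_n)},
\]
and apply Lemma \ref{lem:upgrade} with $H=bH_n$.

(a) By \eqref{eq:product} and \eqref{eq:K}, we may take $\varphi(x)=c_0\|x\|^2/2$ and $\eps=c_0c_1/2$. The resulting $\eta$ depends only on $b$. Let $J=\lceil\kappa\log_bq_n\rceil$, so that $H'\le q_n^{4\kappa}$ for large $n$. By \eqref{eq:qn}, $b^{m_n+1}/q_n\ge2^{m_n}$, so $H'q_n<b^{m_n}$ for large $n$ if $b^{4\kappa}<2$. Put $\eps'=\min\{c_0/2,\eta/(4\log b)\}$, and require also that $4\kappa\le\beta_0(b,\eps')$. Lemma \ref{lem:window} with $i=0$ gives
\[
\sum_{1\le h\le H'}e^{-F(hq_n)}\le q_n^{4\kappa\eps'}\le e^{\eta J}.
\]

(b) By orthogonality, $\sum_{d=0}^{b-1}\phi((x+d)/b)^2=b/\#D$ for all $x$. Hence
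\[
\sum_{d=0}^{b-1}\phi\Bigl(\frac{x+d}b\Bigr)\le\frac b{\sqrt{\#D}}<Q.
\]
For small $\sigma>0$, the function $\varphi=-(1-\sigma)\log\max\{\phi,\sigma\}$ therefore satisfies $\sum_de^{-\varphi((x+d)/b)}\le Q'$ for all $x$, with a constant $Q'<Q$. Since $\phi\le e^{-\varphi}\phi^\sigma$, we may take $\eps=\sigma c_0c_1$.

For $0\le d<b^\ell$ put
\[
z(d)=\sup_{0\le x\le1}\exp\Bigl(-\sum_{j=1}^\ell\varphi\bigl((x+d)/b^j\bigr)\Bigr)\le1.
\]
Replacing $x$ by $0$ costs a factor of at most $e^{\Lip\varphi}$. Summing over the digits of $d$, the highest first, gives $\sum_dz(d)\le e^{\Lip\varphi}(Q')^\ell$. Fix $\ell$ so that this is at most $Q^\ell$.

Now $e^{-F(\xi)}$ is at most the product of $z$ over the lowest $\lfloor m_n/\ell\rfloor$ digits of $\xi$ in base $b^\ell$. Proposition \ref{prop:res}, with base $b^\ell$ and modulus $Q^\ell$, gives
\[
\sum_{0\le\xi<b^{m_n},\ Q^{m_n}\mid\xi}e^{-F(\xi)}\le e^{o(n)}.
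\]
Finally, $Hq_n\asymp t^{(\Lambda-\theta_1)n}$ and $b^{m_n}\asymp t^{(\theta_2-\theta_1)n}$. So both hypotheses of Lemma \ref{lem:upgrade} hold with $J=\lfloor cn\rfloor$ for small $c>0$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:explicit}}\label{sec:proof}

The convergence part of \eqref{eq:law} needs no hypothesis. If $d=\dist(a/t^n,C)<\psi(n)$, the points of $C$ within $\psi(n)$ of $a/t^n$ lie in two intervals of length $\psi(n)-d$. So $W_t(\psi)\cap C$ has a cover of cost at most $2\sum_{n\ge N}S_n(s)$ for every $N$. The rest of this section concerns divergence.

\subsection{A criterion for infinite measure}
For a cylinder $I$, let $M_n(I)$ be the number of integers $a$ with $\dist(a/t^n,\pi I)<\psi(n)$.

\begin{prop}\label{prop:div}
Let $0<s<\gamma$ and $\eta>0$. Suppose that for all large $n$ we have $\psi(n)\le t^{-(1+2\eta)n}$ and
\begin{equation}\label{eq:H}
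M_n(I)\psi(n)^s\le t^{-\eta n}|I|^s\quad\text{whenever }|I|\ge t^{-n}\text{ and }|I|^s\le t^{-(\gamma\theta_1-\eta)n}.
\end{equation}
If $\sum_nS_n(s)=\infty$, then $\cH^s(W_t(\psi)\cap C)=\infty$.
\end{prop}

\begin{proof}
\emph{Step 1: cylinders inside $E_n$.} Let $n$ be large. Consider those $0\le j\le q_n$ for which $d_j=\dist(j/q_n,C)<b^{k_n}\psi(n)$. By \eqref{eq:qn}, $j/q_n\in b^{-m_n-1}\Z$. So a point of $C$ nearest to $j/q_n$ is an extreme point of the image of a cylinder of depth $m_n+1$. It thus has a coding $\omega^j$ that is constant after position $m_n+1$.

Let $J_j$ be the largest cylinder containing $\omega^j$ with $|J_j|<b^{k_n}\psi(n)-d_j$. For a word $w\in D^{k_n}$, call $\sum_iw_ib^{-i}+j/t^n$ the \emph{centre} of the cylinder $wJ_j$. Every point of $\pi(wJ_j)$ is at distance less than $\psi(n)$ from this centre, so $wJ_j\subseteq E_n$. Each centre arises from at most two pairs $(w,j)$.

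Conversely, let $\dist(a/t^n,C)<\psi(n)$, and let $w$ be the first $k_n$ digits of a nearest point. The $b$-adic interval of $w$ has endpoints in $t^{-n}\Z$, and $\psi(n)<t^{-n}$, so this interval contains $a/t^n$. Thus $a/t^n$ is the centre of some $wJ_j$, and $|wJ_j|\ge(\psi(n)-\dist(a/t^n,C))/b$.

Fix distinct $d,d'\in D$. For $v\in D^{k_n-2}$, the centres of $vdd'J_j$ and $vd'dJ_j$ differ by $(d-d')(b-1)b^{-k_n}$. By its $p_1$-adic valuation, this difference is not in $t^{-(n-G)}\Z$, where $G$ is a large constant. For each $v$ and $j$, choose one of the two cylinders whose centre is not in $t^{-(n-G)}\Z$. The chosen cylinders form an indexed family $\cF_n$ with
\[
\sum_{J\in\cF_n}|J|^s\gg S_n(s),
\]
and every prefix $v$ carries the same share of this sum. From now on $n$ lies in one residue class modulo $G$ on which $\sum S_n(s)$ diverges. Centres belonging to different $n$ are then distinct.

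\emph{Step 2: a packing estimate.} Fix a cylinder $I_0$, and let $N$ be large in terms of $I_0$. Choose finitely many weights $y_n\in[0,1]$, with $n\ge N$, such that the quantities
\[
\sigma_n(I)=y_n\sum_{J\in\cF_n,\ J\subseteq I}|J|^s
\]
satisfy $\sum_n\sigma_n(\Sigma)=|I_0|^{s-\gamma}$. We claim that
\begin{equation}\label{eq:pack}
\sum_n\sigma_n(I)\ll|I|^s\quad\text{for all cylinders }I\subseteq I_0,
\end{equation}
with a constant independent of $I_0$ and $N$. There are three kinds of $n$.

First, suppose that $I$ has depth at most $k_n-2$. Then $\sigma_n(I)=\sigma_n(\Sigma)|I|^\gamma$. These $n$ contribute at most $|I_0|^{s-\gamma}|I|^\gamma\le|I|^s$.

Second, suppose that $I$ has greater depth and $|I|\ge t^{-(1+\eta)n}$. We have
\[
\sigma_n(I)\le\min\bigl\{b^3|I_0|^{s-\gamma}t^{-\gamma\theta_1n},\ 2M_n(I)\psi(n)^s\bigr\}.
\]
If $|I|^s>t^{-(\gamma\theta_1-\eta)n}$, use the first bound. Otherwise use the second, together with \eqref{eq:H} if $|I|\ge t^{-n}$, and with $M_n(I)\le3$ if $|I|<t^{-n}$. In every case $\sigma_n(I)\ll|I_0|^{s-\gamma}t^{-\eta sn}|I|^s$. For large $N$, these $n$ contribute at most $|I|^s$.

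Third, suppose that $|I|<t^{-(1+\eta)n}$. Then $\sigma_n(I)\le6|I|^s$, so it suffices to bound the number of such $n$ with $\sigma_n(I)\ne0$. Let $n<n'$ be two of them. The corresponding centres are distinct, so
\[
t^{-n'}\le\psi(n)+|I|+\psi(n')\le t^{-(1+2\eta)n}+2t^{-(1+\eta)n'}.
\]
Hence $n'\ge(1+\eta)n$. On the other hand, $I$ has depth at least $k_{n'}$ and contains a member of $\cF_{n'}$, so its digits in positions $k_{n'}-1$ and $k_{n'}$ differ. It also contains a sequence $w\omega^j$ from level $n$, which is constant after position $\lfloor\alpha_2n\rfloor+1$. Hence $k_{n'}\le\alpha_2n+2$, and $n'\ll n$. These two bounds on $n'/n$ leave only $O(1)$ values of $n$, and \eqref{eq:pack} follows.

\emph{Step 3: content.} The measure
\[
\nu=\sum_ny_n\sum_{J\in\cF_n,\ J\subseteq I_0}|J|^{s-\gamma}\mu|_J
\]
is carried by $U_N\cap I_0$ and has mass $|I_0|^s$. For $I\subseteq I_0$, separate the $J$ inside $I$ from those strictly containing it. By \eqref{eq:pack},
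\[
\nu(I)\ll|I|^s+\sum_{I\subsetneq I'\subseteq I_0}|I'|^{s-\gamma}|I|^\gamma\ll|I|^s.
\]
So $\cM^s(U_N\cap I_0)\gg|I_0|^s$ for all large $N$, and hence for all $N$. Lemma \ref{lem:content} completes the proof.
\end{proof}

There is a simple way to verify \eqref{eq:H}. Let $\lambda>1$, $\psi(n)\le t^{-\lambda n}$ and $|I|=t^{-un}$ with $0\le u\le1$. Splitting $I$ into cylinders of size about $t^{-n}$ gives $M_n(I)\ll(t^n|I|)^\gamma$. Thus
\begin{equation}\label{eq:trivial}
M_n(I)\psi(n)^s\ll t^{nf(u)}|I|^s,\qquad f(u)=\gamma(1-u)-s(\lambda-u).
\end{equation}
By compactness, Proposition \ref{prop:div} applies with some $\eta>0$ whenever
\begin{equation}\label{eq:good}
f(u)<0\quad\text{for all }u\in[0,1]\text{ with }su\ge\gamma\theta_1.
\end{equation}

\subsection{Proof of Theorem \ref{thm:explicit}}
Let $1<\Lambda\le1+\kappa(1-\theta_1)$, or let $1<\Lambda<\theta_2$ if $\#D>(b^*)^2$. We shall decrease $\Lambda$ only when $\gamma<1-\theta_1$. By Proposition \ref{prop:fourier}, \eqref{eq:fourier} holds with $H_n=t^{(\Lambda'-1)n}$ for some $\Lambda'>\Lambda$. So for large $n$, \eqref{eq:selberg} gives
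\begin{equation}\label{eq:equi}
\mu\{x:\|t^nx\|<\delta\}\asymp\delta\quad\text{for }\tfrac12t^{(1-\Lambda)n}\le\delta\le2.
\end{equation}

Put $\delta_n=t^n\psi(n)$, and suppose that $\delta_n\ne0$. Apply \eqref{eq:equi} with $\delta=2\delta_n$ and $\delta=\delta_n/2$, and use Ahlfors regularity. We find that $\ll\delta_n\psi(n)^{-\gamma}$ of the points $a/t^n$ lie within $\psi(n)$ of $C$, and that $\gg\delta_n\psi(n)^{-\gamma}$ of them lie within $\psi(n)/2$. This proves \eqref{eq:Sn}. These counts are positive integers, so the choice $\psi(n)=t^{-\Lambda n}$ also shows that
\begin{equation}\label{eq:Lambda}
(1-\gamma)\Lambda\le1.
\end{equation}
Now assume that $\sum S_n(s)=\infty$.

\emph{The case $s<\gamma$.} Put $\lambda=1/(1-\gamma+s)>1$. If $\lambda>\Lambda$, increase $s$ until $\lambda=\Lambda$. The series still diverges by \eqref{eq:Sn}, and the conclusion only becomes stronger. So assume that $\lambda\le\Lambda$, and replace $\psi(n)$ by $\min\{\psi(n),t^{-\lambda n}\}$. This too preserves divergence, by \eqref{eq:Sn}. For this $\lambda$,
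\[
f(u)=(\gamma-s)\bigl((1-\gamma)\lambda-u\bigr),\qquad s\lambda<\gamma.
\]
If $\gamma\ge1-\theta_1$, then $s(1-\gamma)\lambda<\gamma\theta_1$. So \eqref{eq:good} holds and we are done.

Otherwise put $\eps=\min\{c_0,\gamma/2,\theta_1/5\}$, and suppose that $\Lambda$ was chosen with
\[
\Lambda\le2,\qquad(1-\gamma)\Lambda<1-\gamma/2,\qquad2(\Lambda-1)\le(1-\theta_1)\beta_0(b,\eps).
\]
There are finitely many $D$, so one $\Lambda=\Lambda(b,t)$ serves for all. We verify \eqref{eq:H} for small $\eta$, and by monotonicity we may take $\psi(n)=t^{-\lambda n}$. The cylinders in \eqref{eq:H} have $u\ge\theta_1$, since $s<\gamma$. Those with $u\ge1-\gamma/2$ are covered by \eqref{eq:trivial}.

Let $\theta_1\le u\le1-\gamma/2$. Then $I$ has depth $k_n+i$ with $i\ge0$ and $b^i\le q_n^{1-\eps}$. Let $\mu_I$ be the image under $\pi$ of $\mu$ conditioned on $I$, so that $|\widehat{\mu_I}(ht^n)|=|\widehat\mu(hq_n/b^i)|$. Apply \eqref{eq:selberg} with $H=\lfloor1/\delta_n\rfloor$, then \eqref{eq:product}, and then Lemma \ref{lem:window} with $\beta=2(\lambda-1)/(1-\theta_1)$. Since $q_n^\beta\asymp\delta_n^{-2}$, we get
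\[
M_n(I)\psi(n)^\gamma\ll|I|^\gamma\mu_I\{x:\|t^nx\|<2\delta_n\}\ll|I|^\gamma\delta_n^{1-2\eps}.
\]
As $\delta_n=\psi(n)^{\gamma-s}$, it follows that
\[
M_n(I)\psi(n)^s\ll t^{-(\lambda-1)(u/\lambda-2\eps)n}|I|^s.
\]
Here $u/\lambda-2\eps\ge\theta_1/10$, so \eqref{eq:H} holds and Proposition \ref{prop:div} applies.

\emph{The case $s=\gamma$.} Now $\sum\delta_n=\infty$. Decreasing $\psi$, we may assume that each non-zero $\delta_n$ has $n$ large and $n^{-2}\le\delta_n\le1/4$. Then $\mu(E_n)\asymp\delta_n$. We show that
\begin{equation}\label{eq:pair}
\mu(E_m\cap E_n)\ll\delta_m\delta_n+t^{m-n}\delta_n\qquad(m<n),
\end{equation}
for which we may assume $\delta_m\delta_n\ne0$.

If $n\ge2m/\theta_1$, then $b^{-k_n}\le\psi(m)$. By \eqref{eq:equi}, the cylinders of depth $k_n$ that meet $E_m$ have total measure $\ll\delta_m$. Each is independent of $E_n$, so \eqref{eq:pair} holds.

If $n<2m/\theta_1$, Selberg's majorants give
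\[
\mu(E_m\cap E_n)\ll\delta_m\delta_n\sum_{|h|\le1/\delta_n}\ \sum_{|h'|\le1/\delta_m}|\widehat\mu(ht^n+h't^m)|.
\]
At most $1+2t^{m-n}/\delta_m$ of the frequencies vanish. Each of the others has the form $at^l$ with $l\in\{m,n\}$ and $v_{p_1}(a)\ll\log m$. This is clear if $h'=0$. If $h'\ne0$, take $a=ht^{n-m}+h'$: then $v_{p_1}(a)=v_{p_1}(h')$ when $2^{n-m}>m^2$, and $|a|\le m^{O(1)}$ otherwise.

So Lemma \ref{lem:tree}(a) applies to $g|a|t^l$ with $i=\alpha_1l+O(\log m)$ and $J\gg m$. By \eqref{eq:product} and \eqref{eq:K}, each of the $O(m^4)$ non-zero frequencies contributes $O(m^{-4})$. This proves \eqref{eq:pair}.

By the divergence Borel--Cantelli lemma \cite[Lemma 2]{LSV}, $\limsup E_n$ has positive measure. It is a tail event, because $E_n$ does not depend on the first $k_n$ digits. Kolmogorov's zero-one law now gives full measure.\qed

\subsection{Proof of Theorem \ref{thm:main}}
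Put
\[
\theta_0=\max\Bigl\{\frac1{1+4\kappa},\ 1-\frac{\log2}{\log b}\Bigr\}.
\]
In case (i) we have $\gamma\ge1-\theta_1$. So Theorem \ref{thm:explicit} holds with $\Lambda=1+\kappa(1-\theta_1)$, which exceeds $\lambda_0=1+(1-\theta_1)^2/(4\theta_1)$. In case (iv) it holds with some $\Lambda\in(\lambda_0,\theta_2)$. We use these values of $\Lambda$ in those two cases.

Let $\sum S_n(s)=\infty$. If $\psi(n)>t^{-n}$ infinitely often, then $W_t(\psi)=[0,1]$. So assume that $\psi(n)\le t^{-n}$ for all $n$. If the series diverges over those $n$ with $\psi(n)\ge t^{-\Lambda n}$, apply Theorem \ref{thm:explicit}. Otherwise set $\psi(n)=0$ for these $n$.

We now have $\psi(n)\le t^{-\lambda n}$ for large $n$, with some $\lambda\ge\Lambda$. In cases (i), (iii) and (iv) we may take $\lambda>\lambda_0$. Since $S_n(s)\ll t^{\gamma n}\psi(n)^s$, divergence forces $s\le\gamma/\Lambda<\gamma$. So it remains to verify \eqref{eq:good} when $s\le\theta_1\gamma$ or $\lambda>\lambda_0$.

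Suppose that $u\in[0,1]$ satisfies $su\ge\gamma\theta_1$ and $s(\lambda-u)\le\gamma(1-u)$. Then $u<1$, so $s>\theta_1\gamma$. Also $\theta_1(\lambda-u)\le u(1-u)$, so
\[
\theta_1\lambda\le u(1+\theta_1-u)\le(1+\theta_1)^2/4,
\]
that is, $\lambda\le\lambda_0$. Hence \eqref{eq:good} holds in both situations, and Proposition \ref{prop:div} completes the proof.\qed

\section{Further discussion}\label{sec:further}

\subsection{Hausdorff dimension}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Let $0<\tau'<\tau$ and $m=\lfloor\tau'n\rfloor$, so that $\psi(n)\le b^{-m}$ for large $n$. If $\dist(a/t^n,C)<\psi(n)$, there is $N=\sum_{j=1}^md_jb^{m-j}$, with all $d_j\in D$, such that $r=ab^m-Nt^n$ satisfies $|r|\le2t^n$. The pair $(r,N)$ determines $a$. The number of possible $r$ is
\[
\ll\frac{t^n}{\gcd(t^n,b^m)}\asymp\exp\Bigl(n\int_{\tau'}^\infty\log\frac b{B_u}\,du\Bigr).
\]

For fixed $r$, the integer $N$ is determined modulo $b^m/\gcd(t^n,b^m)$. Cut $\{1,\dots,m\}$ at the points $\lceil\rho_pn\rceil$ into blocks $(j_1,j_2]$. For such a block put $B=B_{j_1/n}$; then $N$ is determined modulo $B^{m-j_1}$. Once the $d_j$ with $j>j_2$ are chosen, the number formed by the digits in the block is therefore determined modulo $B^{j_2-j_1}$. Proposition \ref{prop:res}, with $z$ the indicator of $D$, leaves at most $e^{o(n)}\max\{1,\#D/B\}^{j_2-j_1}$ choices for the block.

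Multiplying these bounds, we obtain
\[
S_n(s)\le e^{n\Phi(\tau')+o(n)}b^{-s\tau'n}.
\]
Since $\Phi$ is continuous, $\sum S_n(s)$ converges for $s>\Phi(\tau)/(\tau\log b)$. This proves \eqref{eq:upper}.

(a) The value $\gamma+1/\lambda_\psi-1$ is positive by \eqref{eq:Lambda}. The upper bound is trivial if $\lambda_\psi=1$. Otherwise it follows from Theorem \ref{thm:explicit}, applied to $t^{-\lambda n}$ with $1<\lambda<\lambda_\psi$. For the lower bound let $\lambda_\psi<\lambda<\Lambda$, so that $\psi(n)\ge t^{-\lambda n}$ for infinitely many $n$. Apply Theorem \ref{thm:explicit} with $s=\gamma+1/\lambda-1$ to the function that equals $t^{-\lambda n}$ at these $n$ and vanishes elsewhere.

(b) Here $\tau\ge\alpha_2$, and $B_u\ge\#D$ for $u\ge\alpha_1$. So $\Phi(\tau)=\alpha_1\log\#D$, and $\sum S_n(s)$ converges for $s>\theta_1\gamma/\lambda_\psi$. All other $s$ fall under case (ii) of Theorem \ref{thm:main}, so \eqref{eq:law} holds throughout. Finally, $C$ contains at least $(\#D)^{k_n}$ points of $b^{-k_n}\Z\subseteq t^{-n}\Z$. Thus $S_n(s)\gg t^{\gamma\theta_1n}\psi(n)^s$, and the series diverges for $s<\theta_1\gamma/\lambda_\psi$.
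\end{proof}

\subsection{The remaining parameters}
Theorem \ref{thm:main} can fail to apply only if $\theta_1\le\theta_0$, $\theta_1\gamma<s\le\gamma/\Lambda$ and $\lambda_\psi\le\lambda_0$. Even then, the measure is zero or full according to a single series. Put $V_r=\bigcup_{2^r\le n<2^{r+1}}E_n$.

\begin{prop}\label{prop:all}
For all $D$, $\psi$ and $0<s\le\gamma$, the measure $\cH^s(W_t(\psi)\cap C)$ is $0$ if $\sum_r\cM^s(V_r)$ converges, and is $\cH^s(C)$ otherwise.
\end{prop}

\begin{proof}
The convergence part is immediate. Since $\cM^s(E_n)\ll S_n(s)$, the divergence part for $s=\gamma$ follows from Theorem \ref{thm:main}(ii).

Let $s<\gamma$, and fix an integer $c>\alpha_1$ with $b^{sc}>t^2$. Let $V_r'$ be the union of the cylinders of depth $c2^r$ inside $V_r$. Only $O(t^{2^{r+1}})$ other cylinders of that depth meet $V_r$, because the $b$-adic interval of each contains a point $a/t^n\pm\psi(n)$. So $\sum\cM^s(V_r')=\infty$.

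By Frostman's lemma, $V_r'$ carries a measure $\nu_r$ of mass $\cM^s(V_r')$ with $\nu_r(I)\le|I|^s$ for all cylinders $I$. Average it over the permutations of $D$ in each of the first $k_{2^r}$ positions, and then spread it uniformly inside each cylinder of depth $c2^r$. Both operations preserve the stated properties. For $I$ of depth $i$ we now have
\[
\nu_r(I)=\nu_r(\Sigma)|I|^\gamma\ \text{ if }i\le k_{2^r},\qquad\nu_r(I)\le b^{-(\gamma-s)(i-c2^r)}|I|^s\ \text{ if }i\ge c2^r.
\]
Only $O(1)$ values of $r$ satisfy neither condition.

Given $I_0$ and $N$, choose weights $y_r\in[0,1]$, supported on large $r$, with $\sum y_r\nu_r(\Sigma)=|I_0|^{s-\gamma}$. Then $\sum y_r\nu_r$ is carried by $U_N$. It gives mass $|I_0|^s$ to $I_0$, and mass $\ll|I|^s$ to each $I\subseteq I_0$. So Lemma \ref{lem:content} applies.
\end{proof}

We expect that the simpler series always suffices.

\begin{conj}
The law \eqref{eq:law} holds for all $D$, $\psi$ and $0<s\le\gamma$.
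\end{conj}

The obstacle is that, in the remaining range, we cannot rule out that the points $a/t^n$ close to $C$ crowd into a few cylinders of size between $t^{-n}$ and $t^{-\theta_1n}$.

\begin{thebibliography}{99}

\bibitem{ACY} D. Allen, S. Chow and H. Yu, Dyadic approximation in the middle-third Cantor set, \emph{Selecta Math.} 29 (2023), Paper No. 11.

\bibitem{BD} Y. Bugeaud and A. Durand, Metric Diophantine approximation on the middle-third Cantor set, \emph{J. Eur. Math. Soc.} 18 (2016), 1233--1272.

\bibitem{CY} S. Chow and H. Yu, On a conjecture of Velani, arXiv:2610.28839.

\bibitem{Evertse} J.-H. Evertse, On sums of $S$-units and linear recurrences, \emph{Compositio Math.} 53 (1984), 225--244.

\bibitem{Falconer} K. J. Falconer, Sets with large intersection properties, \emph{J. London Math. Soc.} 49 (1994), 267--280.

\bibitem{Hochman} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy, \emph{Ann. of Math.} 180 (2014), 773--822.

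\bibitem{LSV} J. Levesley, C. Salp and S. Velani, On a problem of K. Mahler: Diophantine approximation and Cantor sets, \emph{Math. Ann.} 338 (2007), 97--118.

\bibitem{LLW} B. Li, R. Li and Y. Wu, Zero-full law for well approximable sets in missing digit sets, arXiv:2302.03936.

\bibitem{LVW} B. Li, S. Velani and B. Wang, Intersecting well approximable and missing digit sets, arXiv:2512.17173.

\bibitem{Mahler} K. Mahler, Some suggestions for further research, \emph{Bull. Austral. Math. Soc.} 29 (1984), 101--108.

\bibitem{Montgomery} H. L. Montgomery, \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}, CBMS 84, Amer. Math. Soc., 1994.

\bibitem{Shmerkin} P. Shmerkin, On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions, \emph{Ann. of Math.} 189 (2019), 319--391.

\bibitem{Wu} M. Wu, A proof of Furstenberg's conjecture on the intersections of $\times p$- and $\times q$-invariant sets, \emph{Ann. of Math.} 189 (2019), 707--751.

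\bibitem{RBC} \emph{Absolute continuity and sharp $L^r$ thresholds for rational Bernoulli convolutions}, preprint, arXiv:2612.33422.

\end{thebibliography}

\end{document}
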